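\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Intersecting families of $\{0,\pm1\}$-vectors]
{The maximum size of $t$-intersecting families of $\{0,\pm1\}$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\cG$ be a family of vectors in $\{0,\pm1\}^n$, each with exactly $k$
nonzero entries, and suppose that all scalar products in $\cG$ are at least
$t\geq0$. We determine the maximum size of $\cG$ whenever $n\geq k+C(k-t)$,
where $C$ is an absolute constant. The maximum is attained by a signed version
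of the Frankl families. For all large $k$ this gives the exact range of $n$ in
which the maximum is $\binom{n-t}{k-t}$, a value obtained by Frankl and
Kupavskii for $n$ exponentially large in $k$. Shifted families of nearly
maximum size are shown to be close to one of the signed Frankl families.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq k>t\geq0$ be integers, and write $[n]=\{1,\ldots,n\}$. Let $\cV$ be
the set of vectors in $\{0,\pm1\}^n$ with exactly $k$ nonzero entries. For
$v\in\cV$ put
\[
 P(v):=\{i:v_i=1\},\qquad N(v):=\{i:v_i=-1\}.
\]
We call $\cG\subset\cV$ $t$-intersecting if $\ip vw\geq t$ for all $v,w\in\cG$,
that is, if its Euclidean diameter is at most $\sqrt{2(k-t)}$. The problem is
to determine
\[
 F(n,k,t):=\max\{|\cG|:\cG\subset\cV\text{ is $t$-intersecting}\}.
\]

This problem combines two classical ones. For $n=k$ it is the diameter problem
in the cube, solved by Kleitman \cite{Kl}. If only nonnegative vectors are
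allowed, it is the problem of Erd\H{o}s, Ko and Rado \cite{EKR}, which is
nontrivial for $n>k+(k-t)$. In that setting Frankl \cite{F78} and Wilson
\cite{W} found the exact range in which the maximum is $\binom{n-t}{k-t}$, and
Ahlswede and Khachatrian \cite{AK} found the maximum for all $n$.

Interest in $\{0,\pm1\}$-vectors comes partly from their use in discrete
geometry, see \cite{R}. The function $F(n,k,t)$ was introduced by Frankl and
Kupavskii \cite{FK}. They proved that $F(n,k,t)=\binom{n-t}{k-t}$ for
$n\geq n_0(k)$, by an argument which needs $n$ to be exponential in $k$. They
also treated negative $t$ for large $n$, and the special cases $t\geq k-2$ and
$(k,t)=(3,0)$. For the related problem of forbidding a single scalar product,
see \cite{CK} for exact results with $n$ large, and \cite{ABR} for lower bounds
from block constructions of Ahlswede--Khachatrian type. Here we determine
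$F(n,k,t)$ for all $k>t\geq0$ as soon as $n-k$ exceeds a constant multiple of
$k-t$.

For $0\leq r\leq k-t$ with $t+2r\leq n$ we define
\[
 \cA_r:=\{v\in\cV:|P(v)\cap[t+2r]|\geq t+r+|N(v)|\}.
\]
This family is $t$-intersecting because
$\ip vw\geq|P(v)\cap P(w)|-|N(v)|-|N(w)|$. Its nonnegative members form the
usual Frankl family, and $|\cA_0|=\binom{n-t}{k-t}$.

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that if $k>t\geq0$ and
$n\geq k+C(k-t)$, then
\[
 F(n,k,t)=\max_{0\leq r\leq k-t}|\cA_r|.
\]
\end{thm}

A family $\cG\subset\cV$ is called shifted if it is closed under two
operations: replacing an entry $-1$ by $1$, and exchanging $v_i$ and $v_j$ when
$i<j$ and $v_i<v_j$. For such families we have stability.

\begin{thm}\label{thm2}
Let $n,k,t$ be as in Theorem~\ref{thm1}, and let $0\leq\epsilon\leq\frac12$. If
$\cG\subset\cV$ is shifted and $t$-intersecting with
$|\cG|\geq(1-\epsilon)F(n,k,t)$, then for some $r$ we have
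\[
 |\cG\triangle\cA_r|\leq3\epsilon F(n,k,t).
\]
In particular, every shifted extremal family is one of the $\cA_r$.
\end{thm}

Theorem~\ref{thm1} also gives the exact threshold in the theorem of Frankl and
Kupavskii.

\begin{thm}\label{thm3}
There is an absolute constant $k_0$ such that for $n>k\geq k_0$ and
$0\leq t<k$ we have $F(n,k,t)=\binom{n-t}{k-t}$ if and only if
\begin{equation}\label{threshold}
 (n-k)\bigl(n-(t+1)(k-t+1)\bigr)\geq(k-t)(k-t-1)(k-t-2).
\end{equation}
\end{thm}

For fixed $t$ the threshold is therefore $n=(1+o(1))k^{3/2}$, whereas for sets
it is linear in $k$.

The proofs use Frankl's random walk method \cite{F78,F87}. As in
\cite{FLST,T}, we first locate an index $r$, and then compare
$\cG\setminus\cA_r$ with $\cA_r\setminus\cG$. In our range $r$ is unbounded, so
it cannot be located by discarding all but a few indices. We show instead that
the walks of two members of $\cG$ have their peaks close together unless one of
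the walks is irregular, and that irregular walks are rare.

The constant $C$ given by our proof is large. We do not treat negative $t$,
and we do not classify the extremal families which are not shifted.
Theorem~\ref{thm1} fails with $C=1$, since $F(6,3,0)=21$ by \cite{FK}, while
$\max_r|\cA_r|=20$ for these parameters. We expect such exceptions to be
confined to small $k$.

\begin{conj}
If $k$ is sufficiently large, then $F(n,k,t)=\max_r|\cA_r|$ for all
$0\leq t<k$ and $n\geq2k-t$.
\end{conj}

\section{Preliminaries}
Throughout the paper we put
\[
 K:=k-t,\qquad z:=n-k,\qquad p:=K/n.
\]
In Sections 2--4 we assume that $z\geq CK$, where $C$ is a sufficiently large
absolute constant. In particular $p\leq1/C$ is as small as we need. We write
$(i,j]:=\{q\in[n]:i<q\leq j\}$, and we let $R_j:=(n-j,n]$ be the set of the last
$j$ coordinates, so that $R_j=[n]$ for $j\geq n$. An entry $1$ is called a
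plus, and an entry $-1$ a minus.

The first lemma is proved by the usual compressions, see
\cite[Section 4]{FK}.

\begin{lemma}\label{la1}
For every $t$-intersecting family in $\cV$ there is a shifted $t$-intersecting
family of the same size.
\end{lemma}

For $v\in\cV$ and $J\subset[n]$ let
\[
 h_v(J):=2|P(v)\cap J|-|J|-2|N(v)|,
\]
and write $h_v(i):=h_v([i])$ for $0\leq i\leq n$. We regard $h_v$ as a walk. It
starts at height $-2|N(v)|$, goes up at each plus, and goes down at every other
entry. Thus $\cA_r=\{v:h_v(t+2r)\geq t\}$. If $a=|P(v)\setminus[m]|$,
$b=|[m]\setminus P(v)|$ and $s=|N(v)|$, then
\begin{equation}\label{abs}
 h_v(m)=m-2b-2s=k-a-b-3s.
\end{equation}

We need an extension to vectors of Frankl's line-hitting lemma \cite{F87}. It
contains a correction term, which counts the minuses that cannot be shifted
onto a plus of the other vector:
\begin{align*}
 D(v,w):=\max_{0\leq j\leq n}\max\bigl\{&|N(v)\cap R_j|-|P(w)\cap R_j|,\\
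 &|N(w)\cap R_j|-|P(v)\cap R_j|\bigr\}.
\end{align*}

\begin{lemma}\label{la2}
Let $\cG$ be shifted and $t$-intersecting, and let $v,w\in\cG$, possibly equal.
Then $|N(v)|\leq K/2$, and there is an $i$ such that
\[
 h_v(i)+h_w(i)+2D(v,w)\geq2t.
\]
\end{lemma}

\begin{proof}
Changing all minuses of $v$ to pluses gives a member of $\cG$ whose scalar
product with $v$ is $k-2|N(v)|$. This proves the first assertion.

Let $I(q):=|P(v)\cap[q]|+|P(w)\cap[q]|-q$ and $I:=\max_{0\leq q\leq n}I(q)$.
The second assertion says that
\[
 \Psi(v,w):=I+D(v,w)-|N(v)|-|N(w)|\geq t.
\]
Here $D(v,w)$ is the largest value taken by the functions
\begin{align*}
 D_1(q)&:=|N(v)\cap(q,n]|-|P(w)\cap(q,n]|,\\
 D_2(q)&:=|N(w)\cap(q,n]|-|P(v)\cap(q,n]|.
\end{align*}
Call a coordinate $i$ opposite if $v_iw_i=-1$, and ordinary otherwise. Opposite
coordinates contribute nothing to $I(q)$, $D_1(q)$ and $D_2(q)$. Suppose that
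some pair has $\Psi(v,w)<t$, and choose such a pair with as many opposite
coordinates as possible.

We first show that
\begin{itemize}
\item[($*$)] there are no ordinary $i<j$ such that one of the two vectors has a
minus at $i$ and the other has a plus at $j$.
\end{itemize}
Otherwise choose such $i,j$ with $j-i$ minimal, say $v_i=-1$ and $w_j=1$. Then
$w_i\neq1$ and $v_j\neq-1$. Exchanging $w_i$ and $w_j$ gives a vector
$w^*\in\cG$ and increases the number of opposite coordinates. The three
functions change only for $i\leq q<j$, where they increase by at most one, and
$D_2$ changes only if $w_i=-1$.

By minimality, no ordinary coordinate strictly between $i$ and $j$ is a minus
of $v$ or a plus of $w$. So before the exchange we have $I(q)\leq I(i-1)-1$ and
$D_1(q)=D_1(j)-1$ for $i\leq q<j$. If $w_i=-1$, then no such coordinate is a
plus of $v$ either, and $D_2(q)\leq D_2(i-1)-1$. Hence
$\Psi(v,w^*)\leq\Psi(v,w)$, contrary to the choice of the pair. This proves
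($*$).

Let $s$ and $s'$ be the numbers of ordinary minuses of $v$ and $w$, where we
may assume $s\leq s'$. There are $|N(v)|+|N(w)|-s-s'$ opposite coordinates, and
($*$) gives $D(v,w)\geq s'$. Let $q$ be the last common plus of $v$ and $w$,
with $q=0$ if there is none. By ($*$) all ordinary minuses lie in $(q,n]$. We
now modify $v$ on the ordinary coordinates, staying inside $\cG$.

On $(q,n]$, change $v$ to a plus at every common minus. Match each coordinate
$i$ with $(v_i,w_i)=(-1,0)$ to its own coordinate $j$ with $(v_j,w_j)=(0,-1)$,
and replace $(v_i,v_j)$ by $(0,1)$. This is an exchange followed by a sign
change if $i<j$, and a sign change followed by an exchange if $j<i$. The
ordinary coordinates of $(q,n]$ now contribute $-s$ to the scalar product.

On $[q]$, scan from left to right. At each common plus, move the plus of $v$ to
an earlier common zero if one is still available. If this fails for the last
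time at $i$, then exactly $I(i)$ common pluses remain, and if it never fails
then none remain. The resulting vector $v^*\in\cG$ satisfies
\[
 \ip{v^*}w\leq I-s-(|N(v)|+|N(w)|-s-s')\leq\Psi(v,w)<t,
\]
a contradiction.
\end{proof}

For an integer $h$ define
\[
 M(h):=\max_{J\subset[n]}|\{v\in\cV:h_v(J)\geq h\}|,\qquad M:=M(t).
\]
By symmetry it suffices to consider $J=[m]$. If $h_v(m)\geq t$, then
$t\leq m\leq2k-t$. If moreover $m\not\equiv t\pmod2$, then $h_v(m)\geq t+1$ and
$h_v(m-1)\geq t$. Hence $M=\max_r|\cA_r|$.

\begin{lemma}\label{la3}
Let $0\leq m\leq n$, $X\subset(m,n]$, $Y\subset[m]$ and $Z\subset[n]$. The
number of $v\in\cV$ with
\[
 h_v(m)\geq h,\qquad X\subset P(v),\qquad Y\cap P(v)=\emptyset,\qquad
 Z\subset N(v)
\]
is at most $M(h+|X|+|Y|+3|Z|)$.
\end{lemma}

\begin{proof}
Let $J:=([m]\setminus Y)\cup X\cup Z$, and let $v^*$ be obtained from $v$ by
changing the entries in $Z$ to pluses. The map $v\mapsto v^*$ is injective, and
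\[
 h_{v^*}(J)-h_v(m)=|X|+|Y\setminus Z|+3|Z|+|Z\cap[m]|\geq|X|+|Y|+3|Z|.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{la4}
For every integer $h$ we have $M(h)\leq\Phi(h):=7^{|h-t|}p^{h-t}M$.
\end{lemma}

\begin{proof}
First let $h<t$, and fix $m$. By \eqref{abs}, a vector with $h_v(m)=h$ has
$a+b+s\geq K/3$. Applying Lemma~\ref{la3} to single coordinates, we see that
the sum of $a+b+s$ over these vectors is at most $2nM(h+1)$. So there are at
most $(6/p)M(h+1)$ of them, and $M(h)\leq(7/p)M(h+1)$.

Next let $h\geq t$. It suffices to show that $M(h+1)\leq4pM(h)$. Choose $m$ so
that $\cE:=\{v:h_v(m)\geq h+1\}$ has size $M(h+1)$, which we may assume to be
positive. Then $1\leq m<k+K$. By \eqref{abs}, at a position where the walk has
height at least $t$ we have $a,b\leq K$.

Suppose that $m\leq n/2$. Each member of $\cE$ has a plus in more than half of
$[m]$, so by symmetry at least half of $\cE$ have $v_m=1$. These vectors belong
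to $\{v:h_v(m-1)\geq h\}$. By symmetry again, the proportion of this family
with $v_m=1$ is at most $K/(n-m+1)\leq2p$.

Suppose that $m>n/2$. Since $n-m\geq2K$, at least half of $\cE$ have
$v_{m+1}\neq1$. These vectors belong to $\{v:h_v(m+1)\geq h\}$, and the
proportion of this family with $v_{m+1}\neq1$ is at most $K/(m+1)\leq2p$.
In both cases $|\cE|/2\leq2pM(h)$.
\end{proof}

The last two lemmas will be used to count vectors missing from a family.

\begin{lemma}\label{la5}
Let $q\geq1$ and $0\leq j\leq q$. A uniformly random $s$-subset of a
$(q+s)$-set avoids $j$ given points with probability at least
$\binom{q+s}s^{-j/q}$. If $s\leq q$, this is at least $4^{-j}$.
\end{lemma}

\begin{proof}
The function $\phi(x)=\sum_{i=1}^s\log(1+x/i)$ is concave with $\phi(0)=0$. The
logarithm of the probability is $\phi(q-j)-\phi(q)\geq-\frac jq\phi(q)$. If
$s\leq q$, then $\binom{q+s}s\leq4^q$.
\end{proof}

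\begin{lemma}[FKG inequality \cite{FKG}]\label{la6}
If $E_1,\ldots,E_\ell$ are down-sets in a finite distributive lattice with the
uniform measure, then $\Pr(\bigcap_iE_i)\geq\prod_i\Pr(E_i)$.
\end{lemma}

\section{Proof of Theorem~\ref{thm1}}
We prove the following statement.

\begin{prop}\label{prop1}
Let $\cG\subset\cV$ be shifted and $t$-intersecting, with $|\cG|\geq M/2$. Then
there is an $r$ with $0\leq r\leq K$ such that
\[
 |\cG\setminus\cA_r|\leq\tfrac12|\cA_r\setminus\cG|.
\]
\end{prop}

The conclusion implies $|\cG|\leq|\cA_r|\leq M$, so Theorem~\ref{thm1} follows
from Lemma~\ref{la1}. For the rest of this section we fix $\cG$ as in the
proposition.

We begin by measuring how irregular a walk is. Let $T:=\lceil p^{-5/4}\rceil$.
For $v\in\cV$ and $0\leq m\leq n$ define
\begin{align*}
 x&:=\max\{j\geq0:|(m,m+4j]\cap P(v)|\geq j\},\\
 y&:=\max\{j\geq0:|(m-4j,m]\setminus P(v)|\geq j\},\\
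 g&:=\max\{j\geq0:|R_{jT}\cap N(v)|\geq j\},\\
 u&:=\max\bigl(\{0\}\cup\{1\leq j\leq n/T:|R_{jT}\cap P(v)|<j\}\bigr),
\end{align*}
where $j$ runs over integers. Let $c_v(i):=|(m,i]\cap P(v)|$ for $i\geq m$, and
$c_v(i):=|(i,m]\setminus P(v)|$ for $i\leq m$. With $h:=h_v(m)$ we have
\begin{equation}\label{hc}
 h_v(i)=h+2c_v(i)-|i-m|.
\end{equation}
The maximality of $x,y,g,u$ gives
\begin{align}
 c_v(i)&\leq\max\{x,|i-m|/4\}&&(i\geq m),\label{cx}\\
 c_v(i)&\leq\max\{y,|i-m|/4\}&&(i\leq m),\label{cy}\\
 |N(v)\cap R_j|&\leq\max\{g,\lfloor j/T\rfloor\}&&(j\geq0),\label{cg}\\
 |P(v)\cap R_j|&\geq\lfloor j/T\rfloor&&((u+1)T\leq j\leq n).\label{cu}
\end{align}
Since also $c_v(i)\leq|i-m|$, it follows that
\begin{equation}\label{tent}
 h_v(i)\leq h+x+y,\qquad h_v(i)\leq h+2(x+y)-|i-m|/2.
\end{equation}
The numbers $g,u$ do not depend on $m$. If $g',u'$ are the corresponding
numbers for $w$, then \eqref{cg} and \eqref{cu} give
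\begin{equation}\label{Dbound}
 D(v,w)\leq\max\{g,u,g',u'\}.
\end{equation}

By \eqref{cg} we have $|N(v)\cap R_{gT}|=g$. Put $W:=R_{gT}\setminus[m]$ and
$f:=|N(v)\cap W|$. We call $(h,x,y,g,u,f)$ the type of $v$ at $m$, and we say
that $v$ is regular at $m$ if its type is $(t,0,0,0,0,0)$. For a nonempty
family $\cH$ of vectors of the same type at $m$, let
\[
 \delta(\cH):=|\{N(v)\cap W:v\in\cH\}|\Big/\binom{|W|}f\leq1.
\]

\begin{claim}\label{claim1}
Let $m\leq2k$, and let $\cH\subset\cG$ be a nonempty family of vectors of type
$(h,x,y,g,u,f)$ at $m$. Then
\[
 |\cH|\leq\delta(\cH)\,\Phi(h)\,p^{0.95(x+y)+1.5(g+u)}.
\]
\end{claim}

\begin{proof}
Write $\delta=\delta(\cH)$ and $\sigma=x+y+g$. We will use
\begin{equation}\label{vander}
 \binom{|W|}f\leq\binom{|W|}f\binom{gT-|W|}{g-f}\leq\binom{gT}g\leq(eT)^g.
\end{equation}

First suppose that $u\leq\sigma/100$. For $v\in\cH$ choose an $x$-set
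$X\subset(m,m+4x]\cap P(v)$ and a $y$-set $Y\subset(m-4y,m]\setminus P(v)$, and
let $Z=N(v)\cap R_{gT}$. By \eqref{vander} at most $16^{x+y}\delta(eT)^g$
triples $(X,Y,Z)$ occur. By Lemmas~\ref{la3} and \ref{la4}, each occurs for at
most $\Phi(h)(7p)^{x+y+3g}$ vectors. Thus
\[
 |\cH|\leq\delta\,\Phi(h)\,c^\sigma p^{x+y+1.75g}
\]
for an absolute constant $c$. This exponent of $p$ exceeds the required one by
at least $0.05\sigma-1.5u\geq0.035\sigma$, which absorbs $c^\sigma$.

Next suppose that $u>\sigma/100$. Let $U:=R_{\lfloor uT/2\rfloor}$. Then
$U\cap[m]=\emptyset$. Indeed, otherwise $(n-uT,m]$ has length $L>uT/2$, and a
vector in $\cH$ has more than $L-u>\max\{y,L/4\}$ non-plus entries there,
contrary to \eqref{cy}. Every $v\in\cH$ has fewer than $u$ pluses in $U$, and
so it has at least $uT/4$ other entries in $U$.

Put $j:=2000u$. Since $u\leq n/T\leq p^{1/4}K$, we have $j\leq k/8$. By
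Lemma~\ref{la2} every $v\in\cH$ has at least $k/2$ pluses. So we can divide
$\cH=\cH_1\sqcup\cH_2$, where the vectors in $\cH_1$ have at least $k/8$ pluses
in $J_1:=[m]$, and those in $\cH_2$ have at least $k/8$ pluses in
$J_2:=(m,n]\setminus U$.

For $v\in\cH_\ell$ choose $j$-sets $X\subset P(v)\cap J_\ell$ and
$Y\subset U\setminus P(v)$. Exchange the entries on $X$ with those on $Y$, in
increasing order, and call the result $v^*$. Then $h_{v^*}([m]\setminus X)$
equals $h-j$ if $\ell=1$, and $h$ if $\ell=2$. Given $X$ and $v^*$, the set
$Y\subset P(v^*)\cap U$ can be chosen in at most $2^{u+j}\leq4^j$ ways, and it
determines $v$. Therefore
\[
 |\cH|\binom{\lceil k/8\rceil}j\binom{\lceil uT/4\rceil}j
 \leq4^j\left(\binom{2k}jM(h-j)+\binom njM(h)\right).
\]
We use $(q/j)^j\leq\binom qj\leq(eq/j)^j$, together with $n/k\leq1/p$ and
$M(h-j)\leq\Phi(h)(7/p)^j$. For an absolute constant $c'$ we get
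\[
 |\cH|\leq\Phi(h)\left(\frac{c'}{pT}\right)^j\leq\Phi(h)p^{j/5}
 =\Phi(h)p^{400u}.
\]
This is enough, because $\delta\geq(eT)^{-g}\geq p^{200u}$ by \eqref{vander},
and $0.95(x+y)+1.5(g+u)\leq152u$.
\end{proof}

We can now locate the index $r$.

\begin{claim}\label{claim2}
There is an $r$ with $0\leq r\leq K$ such that at least $M/4$ members of $\cG$
are regular at $t+2r$.
\end{claim}

\begin{proof}
For $v\in\cG$ let $m(v)$ be the first position at which $h_v$ is largest. Since
$h_v(m(v))\geq h_v(0)$, we have $m(v)\leq2k$. Using the type of $v$ at $m(v)$,
put
\[
 \rho(v):=|h-t|+x+y+g+u.
\]
Lemma~\ref{la2} with $w=v$, together with \eqref{Dbound}, gives $t-h\leq g+u$.
Consequently
\[
 h-t+0.95(x+y)+1.5(g+u)\geq\rho(v)/4.
\]
At most $2(\rho+1)^5$ types have a given value $\rho$. By Claim~\ref{claim1},
the number of $v\in\cG$ with $\rho(v)=\rho$ and with a given $m(v)$ is at most
$2(\rho+1)^5(7p^{1/4})^\rho M$.

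For any $v,w\in\cG$, Lemma~\ref{la2} with \eqref{tent} and \eqref{Dbound}
yields $2t\leq2t+2\rho(v)+2\rho(w)-|m(v)-m(w)|/2$, that is,
\begin{equation}\label{close}
 |m(v)-m(w)|\leq4\bigl(\rho(v)+\rho(w)\bigr).
\end{equation}
Choose $w$ with $\rho(w)$ minimal. Then $|m(v)-m(w)|\leq8\rho(v)$ for all
$v\in\cG$. So the number of $v\in\cG$ with $\rho(v)\geq1$ is at most
\[
 \sum_{\rho\geq1}2(16\rho+1)(\rho+1)^5(7p^{1/4})^\rho M\leq M/4.
\]
Thus at least $M/4$ members of $\cG$ have $\rho(v)=0$. By \eqref{close} they
share the same $m=m(v)$, and they are regular at $m$. By \eqref{abs} we have
$m=t+2r$ with $0\leq r\leq K$.
\end{proof}

From now on we fix this $r$ and $m:=t+2r$. Types and regularity always refer to
this $m$. Note that $z-K\leq n-m\leq z+K$.

\begin{claim}\label{claim3}
At least $M/8$ regular vectors $w$ satisfy $|N(w)|\leq p^2z$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{la3} with $X=\emptyset$, $Z=\{i\}$ and $Y=Z\cap[m]$, and sum
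over $i$. The total number of minuses in all regular vectors is at most
\[
 (n-m)\Phi(t+3)+m\Phi(t+4)\leq(2\cdot7^3+7^4)p^3zM,
\]
where we used $n-m\leq2z$ and $pm\leq K\leq z$. So at most $M/8$ regular
vectors have more than $p^2z$ minuses. Now use Claim~\ref{claim2}.
\end{proof}

We divide $\cG\setminus\cA_r$ into classes according to type. Let $\cH$ be a
nonempty class. By parity its type is $(t-2d,x,y,g,u,f)$ for an integer
$d\geq1$. Put
\[
 \tau:=x+y+g+u,\qquad\delta:=\delta(\cH),\qquad W:=R_{gT}\setminus[m].
\]

\begin{claim}\label{claim4}
We have $x\leq3K$, $2d\leq\tau$, and $|\cH|\leq\delta(7p^{0.075})^\tau M$.
\end{claim}

\begin{proof}
Let $v\in\cH$, and let $w\in\cG$ be regular. The two vectors differ in at most
$\|v-w\|^2\leq2K$ coordinates, and $w$ has at most $K$ pluses in $(m,n]$. Hence
$x\leq3K$.

Applying Lemma~\ref{la2} to the pair $v,v$, and using \eqref{tent} and
\eqref{Dbound}, we get $2d\leq\tau$. For the pair $v,w$ we have
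$c_w(i)\leq|i-m|/4$. So \eqref{cx}, \eqref{cy} and $c_v(i)\leq|i-m|$ give
\[
 c_v(i)+c_w(i)-|i-m|\leq(x+y)/4.
\]
Lemma~\ref{la2} with \eqref{hc} and \eqref{Dbound} then yields
$d\leq(x+y)/4+g+u$. Adding the two bounds with weights $\frac34$ and $\frac12$,
we obtain
\[
 2d\leq\tfrac78(x+y)+\tfrac54(g+u).
\]
Thus $-2d+0.95(x+y)+1.5(g+u)\geq0.075\tau$, and Claim~\ref{claim1} gives the
bound on $|\cH|$.
\end{proof}

Next we show that $\cH$ excludes many members of $\cA_r$ from $\cG$. Let
\[
 \cL_s:=\{w\in\cV:h_w(m)=t,\ |N(w)|=s\}\subset\cA_r,
\]
and let $\theta_s$ be the proportion of regular vectors in $\cL_s$. Call $s$
admissible if $s\leq p^2z$ and $\cL_s$ contains a regular vector. Fix an
admissible $s$. By \eqref{abs}, for every $w\in\cL_s$ the sets
\[
 B:=[m]\setminus P(w),\qquad A:=P(w)\setminus[m]
\]
have sizes $b=r-s$ and $a=K-r-2s$. Applying \eqref{cy} and \eqref{cu} to a
regular member of $\cL_s$, and using $s\leq p^2z$, we see that
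\begin{equation}\label{layer}
 b\leq m/4,\qquad a\geq\lfloor(n-m)/T\rfloor\geq2s,\qquad s\leq pK.
\end{equation}
Number the $z+s$ non-plus coordinates of $w$ from left to right, and let
$S\subset[z+s]$ be the set of numbers given to the minuses. Then
$w\mapsto(B,A,S)$ identifies $\cL_s$ with
\[
 \binom{[m]}b\times\binom{(m,n]}a\times\binom{[z+s]}s.
\]
Let $\cE_s$ be the set of $w\in\cL_s$ satisfying the following five conditions.
\begin{itemize}
\item[(E0)] $w$ is regular.
\item[(E1)] $B$ avoids the last $\min\{2y,m-b\}$ elements of $[m]$.
\item[(E2)] $A$ avoids $(m,m+2x]$.
\item[(E3)] $S$ avoids the last $\min\{(u+1)T,z\}$ elements of $[z+s]$.
\item[(E4)] There is a $v\in\cH$ such that, for all $0\leq j\leq|W|$,
\[
 |N(v)\cap R_j|\leq|A\cap R_j|+\Delta,\qquad
 \text{where }\Delta:=\max\{0,f-a\}.
\]
\end{itemize}

\begin{claim}\label{claim5}
We have $|\cE_s|\geq e^{-1}16^{-\tau}\delta\,\theta_s^2\,|\cL_s|$.
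\end{claim}

\begin{proof}
Subsets of a fixed size in a chain form a distributive lattice under the
componentwise order of their sorted elements. Order the three factors of $\cL_s$
so that going down moves $B$ and $S$ to the left, and $A$ to the right. When we
go down, the non-plus coordinates of $w$ move to the left, and therefore so do
its minuses. Hence each of (E0)--(E4) defines a down-set.

Let $w\in\cL_s$ be uniformly random. Then $\Pr(\mathrm{E0})=\theta_s$. We have
$b\leq m-b$, and both $a$ and $2x$ are at most $6K\leq n-m-a$. So
Lemma~\ref{la5} gives $\Pr(\mathrm{E1})\geq16^{-y}$ (trivially so if $m=0$) and
$\Pr(\mathrm{E2})\geq16^{-x}$. Since $s\leq p^2z$,
\[
 \binom{z+s}s\leq p^{-2s}(1+p^2)^{z+s}
 \leq\exp\bigl(2p^2z(1+\log(1/p))\bigr)\leq e^{z/T},
\]
and Lemma~\ref{la5} gives $\Pr(\mathrm{E3})\geq e^{-u-1}$.

It remains to estimate (E4). Every regular $w$ has $|A\cap W|\geq\min\{f,a\}$.
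Indeed, either $|W|=gT$ and $|A\cap W|\geq g\geq f$, or $W=(m,n]$ and
$|A\cap W|=a$. So this inequality holds with probability at least $\theta_s$.

Now condition only on $|A\cap W|=q$, for some $q\geq\min\{f,a\}$. Then
$A\cap W$ is a uniformly random $q$-subset of $W$. Choose at random an $f$-set
$X\subset W$ which is contained in $A\cap W$ if $f\leq q$, and contains it if
$f>q$. In the latter case $q=a$, so in both cases $|X\setminus A|\leq\Delta$.
By symmetry $X$ is uniform in $\binom Wf$. With probability $\delta$ it equals
$N(v)\cap W$ for some $v\in\cH$, and then (E4) holds. Thus
$\Pr(\mathrm{E4})\geq\delta\theta_s$, and the claim follows from
Lemma~\ref{la6}.
\end{proof}

\begin{claim}\label{claim6}
We have $\cE_s\cap\cG=\emptyset$.
\end{claim}

\begin{proof}
Let $w\in\cE_s$, and take $v\in\cH$ from (E4). We show that this pair violates
the conclusion of Lemma~\ref{la2}. Let $a',b',s'$ be the numbers in \eqref{abs}
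for $v$. Then $s'\leq K/2$, and
\begin{equation}\label{vpar}
 a'+2s'=K-r+d,\qquad a'=K-2r+b'-s'\geq K/2-2r.
\end{equation}
The first equation and \eqref{layer} give $2s'\leq a+2s+d\leq2a+d$. Since
$f\leq s'$, we have
\begin{equation}\label{Delta}
 \Delta\leq\min\{d/2,s'\}.
\end{equation}

Put $i_0:=0$ if $2y\leq m-b$. Otherwise (E1) says that $B=[b]$, and we put
$i_0:=b$. Then
\begin{equation}\label{sep}
 c_v(i)+c_w(i)\leq|i-m|\qquad(i_0\leq i\leq n).
\end{equation}
To see this for $i\geq m$, note that $c_w(i)=0$ if $i-m\leq2x$, by (E2), while
otherwise $c_v(i)\leq(i-m)/2$ and $c_w(i)\leq(i-m)/4$. If $2y\leq m-b$, the same
argument with (E1) applies to $i\leq m$. If $2y>m-b$, then $c_w(i)=0$ for
$i_0\leq i\leq m$. As a consequence of \eqref{sep},
\begin{itemize}
\item[($**$)] on every interval $(i,m]$ with $i_0\leq i\leq m$, each of $v,w$
has at most as many minuses as the other has pluses.
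\end{itemize}

We first check that $|N(v)\cap R_j|\leq|P(w)\cap R_j|+\Delta$ for all $j\leq n$.
For $j\leq|W|$ this is (E4). If $|W|<j\leq n-m$, then $j>gT$, and we use
\eqref{cg} for $v$ and \eqref{cu} for $w$. The range $n-m<j\leq n-i_0$ follows
from the case $j=n-m$ and ($**$). If $j>n-i_0$, then $R_j$ contains all
$k-s\geq s'$ pluses of $w$.

Next we check that $|N(w)\cap R_j|\leq|P(v)\cap R_j|$ for all $j\leq n$. If
$(u+1)T\leq z$, then $w$ has no minus in $R_{(u+1)T}$ by (E3), and for larger
$j$ we use \eqref{cg} for $w$ and \eqref{cu} for $v$. Otherwise $S=[s]$, and
there are three cases.
\begin{itemize}
\item If $s\leq b$ and $i_0=0$, then $N(w)\subset[m]$, and ($**$) applies.
\item If $s\leq b$ and $i_0>0$, then $N(w)=[s]$, and $v$ has at least
$k/2-s\geq s$ pluses in $(s,n]$.
\item If $s>b$, then $r<2s$. Since $w$ is regular, $N(w)\subset[m+2s]$. By
\eqref{vpar} and \eqref{layer} we have $a'\geq K/2-4s\geq3s$, so $v$ has at
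least $s$ pluses in $(m+2s,n]$.
\end{itemize}

Thus $D(v,w)\leq\Delta$. For $i\geq i_0$ it follows from \eqref{hc},
\eqref{sep} and \eqref{Delta} that
\[
 h_v(i)+h_w(i)+2D(v,w)\leq2t-2d+d<2t.
\]
Finally let $i<i_0$, so that $B=[b]$ and $b>0$. The walk of $w$ descends on
$[b]$, and hence
\[
 h_v(i)+h_w(i)+2D(v,w)\leq h_v(0)+h_w(0)+2s'=-2s.
\]
This is less than $2t$. Indeed, if $t=0$, then $2b+2s=m\geq4b$ forces $s>0$.
By Lemma~\ref{la2} we conclude that $w\notin\cG$.
\end{proof}

We now sum over the admissible $s$. Claim~\ref{claim3} says that
$\sum_s\theta_s|\cL_s|\geq M/8$, while $\sum_s|\cL_s|\leq M$. So
$\sum_s\theta_s^2|\cL_s|\geq M/64$ by the Cauchy--Schwarz inequality.
Claims~\ref{claim5} and \ref{claim6} give
\[
 |\cA_r\setminus\cG|\geq\frac{\delta M}{64e\cdot16^\tau}.
\]
Comparing this with Claim~\ref{claim4}, we see that the factor $\delta$
cancels:
\[
 |\cH|\leq64e\,(112p^{0.075})^\tau\,|\cA_r\setminus\cG|.
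\]
Every class has $\tau\geq2d\geq2$, and at most $(\tau+1)^6$ classes have a given
value $\tau$. Since $p$ is small,
\[
 |\cG\setminus\cA_r|
 \leq64e\sum_{\tau\geq2}(\tau+1)^6(112p^{0.075})^\tau\,|\cA_r\setminus\cG|
 \leq\tfrac12|\cA_r\setminus\cG|.
\]
Proposition~\ref{prop1} and Theorem~\ref{thm1} are proved. \qed

\section{Proof of Theorem~\ref{thm2}}
By Theorem~\ref{thm1} we have $|\cG|\geq(1-\epsilon)M\geq M/2$. Take $r$ from
Proposition~\ref{prop1}, and let $\alpha=|\cG\setminus\cA_r|$ and
$\beta=|\cA_r\setminus\cG|$. Then $2\alpha\leq\beta$, and so
\[
 |\cG\triangle\cA_r|=\alpha+\beta\leq3(\beta-\alpha)
 =3(|\cA_r|-|\cG|)\leq3\epsilon M,
\]
as required. \qed

\section{Proof of Theorem~\ref{thm3}}
At first we assume only that $z\geq1$. Write $Q:=K(K-1)(K-2)$. Then
\eqref{threshold} reads
\begin{equation}\label{threshold2}
 z(z-1)\geq tKz+Q.
\end{equation}
Let $0\leq r<K$ and $m=t+2r\leq n-2$. The family $\cA_{r+1}\setminus\cA_r$
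consists of the vectors with $h_v(m)=t-2$ and with pluses at both $m+1$ and
$m+2$. The family $\cA_r\setminus\cA_{r+1}$ consists of the vectors with
$h_v(m)=t$ and with a plus at neither. The numbers of such vectors with $s$
minuses are, respectively,
\begin{align*}
 \alpha_s&=\binom m{r+1-s}\binom{n-m-2}{K-r-1-2s}\binom{z+s}s,\\
 \beta_s&=\binom m{r-s}\binom{n-m-2}{K-r-2s}\binom{z+s}s.
\end{align*}
For $r=0$ we obtain
\[
 |\cA_0|-|\cA_1|=\beta_0-\alpha_0-\alpha_1
 =\frac{(z+K-2)!}{z!\,K!}\bigl(z(z-1)-tKz-Q\bigr).
\]
So if \eqref{threshold2} fails, then $F(n,k,t)\geq|\cA_1|>\binom{n-t}{k-t}$.

Now suppose that \eqref{threshold2} holds. Then $|\cA_0|\geq|\cA_1|$, and
moreover $z>tK$ and $z^2\geq Q$. Since $t+K\geq k_0$, these bounds imply
$z\geq CK$ if $k_0$ is large enough. Hence Theorem~\ref{thm1} applies, and it
remains to show that $|\cA_{r+1}|\leq|\cA_r|$ for $1\leq r<K$.

Let $0\leq s\leq r$ and $a=K-r-2s$. If $a<0$, then
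$\alpha_s=\alpha_{s+1}=\beta_s=0$. Otherwise put $q=z-r-1+2s$. Using
$z\geq CK$, we have
\begin{align*}
 (r+1-s)\alpha_s&=\frac{(t+r+s)a}q\,\beta_s
 \leq1.1\,\frac{(t+2r)K}z\,\beta_s,\\
 (s+1)\alpha_{s+1}&=\frac{a(a-1)(a-2)(z+s+1)}{q(q+1)(q+2)}\,\beta_s
 \leq1.1\,\frac Q{z^2}\,\beta_s.
\end{align*}
We add these inequalities and sum over $s$. Since $tK/z+Q/z^2<1$ by
\eqref{threshold2}, we get
\[
 (r+1)\sum_s\alpha_s\leq\left(1.1+\frac{2.2r}C\right)\sum_s\beta_s
 \leq(r+1)\sum_s\beta_s.
\]
Thus $|\cA_{r+1}|\leq|\cA_r|$, and $F(n,k,t)=|\cA_0|=\binom{n-t}{k-t}$. \qed

\end{document}
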